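# A short proof of the low Mach number stability of compressible plane Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ju proved that plane Couette flow of a viscous, heat-conducting gas is nonlinearly stable at small Reynolds number, with bounds uniform in the Mach number. We give a short, complete proof. A dilation removes the Mach number from the equations, and an elementary inequality for the Cauchy–Riemann system controls all top-order derivatives of the density at once. The proof also gives exponential decay and allows initial perturbations that are larger by a factor of the order of the inverse Mach number.

## 1. Introduction

### The problem

Let $\Omega_L=(\mathbb R/2\pi L\mathbb Z)\times(0,L)$. On $\Omega_1$ consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\epsilon^{-2}\nabla(\rho T)=\mu\,\mathcal Lu,\\
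&\rho(T_t+u\cdot\nabla T)+(\gamma-1)\rho T\operatorname{div}u=\mu k\Delta T+\mu\epsilon^2Q(\nabla u),
\end{aligned}\tag{1}
$$
where
$$
\mathcal L=\Delta+(1+m)\nabla\operatorname{div},\qquad
Q(\nabla u)=(\gamma-1)\Big(\tfrac12|\nabla u+\nabla u^{\top}|^2+m(\operatorname{div}u)^2\Big).
$$
This is the system of [1], with $\gamma>1$, $\epsilon=\sqrt\gamma\,\mathrm{Ma}$, $\mu=1/\mathrm{Re}$, $m=\mu'/\mu>-1$ and $k=\gamma/\mathrm{Pr}$. The boundary conditions are $(u,T)=(0,\chi)$ at $x_2=0$ and $(u,T)=(e_1,1)$ at $x_2=1$. Plane Couette flow is the steady solution
$$
\tilde u=x_2e_1,\qquad \tilde T=\chi+(1-\chi)x_2+\frac{(\gamma-1)\epsilon^2}{2k}x_2(1-x_2),\qquad \tilde\rho=1/\tilde T .
$$
We measure perturbations by
$$
U=\Big(\frac{\rho-\tilde\rho}{\epsilon},\ u-\tilde u,\ \frac{T-\tilde T}{\epsilon}\Big),\qquad
\mathcal E(U)^2=\sum_{j=0}^3\Big(\frac{\epsilon}{\mathrm{Re}}\Big)^{2j}\|\nabla^jU\|_{L^2(\Omega_1)}^2 .
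$$

Initial data are *admissible* if $U_0\in H^3$, $\int(\rho_0-\tilde\rho)=0$, the boundary conditions hold, and $u_t(0)$ and $T_t(0)$, computed from (1), vanish on the walls. A *strong solution* has $\rho,T>0$, $U\in C_tH^3$ and $(u,T)\in L^2_tH^4$ on compact time intervals. Its value at every time is admissible.

**Theorem 1.** *Fix $\gamma,k,m$ and $\Lambda\ge0$. There are constants $\mathrm{Re}_0\in(0,1]$ and $\delta,c,C>0$, depending only on these four numbers, with the following property. Let*
$$0<\epsilon\le \mathrm{Re}\le \mathrm{Re}_0,\qquad |1-\chi|\le\Lambda\epsilon .$$
*For admissible data with $\mathcal E(U_0)\le\delta/\mathrm{Re}$ there is a unique global strong solution, and*
$$
\mathcal E(U(t))\le Ce^{-ct/\mathrm{Re}}\,\mathcal E(U_0),\qquad (u-\tilde u,\,T-\tilde T)\in L^2(0,\infty;H^4).
$$

### The theorem of Chen and Ju

Theorem 1.1 of [1] concerns admissible data with $|1-\chi|=O(\epsilon)$, $\mathrm{Re}<\mathrm{Re}'$ and $\epsilon<\varepsilon'$. Its smallness hypothesis implies
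$$
\sum_{j=0}^3\epsilon^{2j}\|\nabla^jU_0\|_{L^2}^2\le3C_0\epsilon^2, \tag{2}
$$
and also restricts the initial time derivatives. The constants $\varepsilon'$ and $C_0$ depend on $\mathrm{Re}$ [1, Remark 1.3]. The conclusions are the existence, uniqueness and regularity stated in Theorem 1, together with
$$
\|U(t)\|_{L^2}\le\widehat C\epsilon,\qquad \|\nabla U(t)\|_{L^2}\le\widehat C,\qquad \lim_{t\to\infty}\|U(t)\|_{L^\infty}=0, \tag{3}
$$
where $\widehat C$ is independent of $\epsilon$. (The $L^2(0,\infty;H^4)$ assertion in [1] must be read for the perturbation, as it is stated in [2].)

Theorem 1 contains this result. Take $\mathrm{Re}'=\mathrm{Re}_0$, $\varepsilon'=\mathrm{Re}$ and $C_0=\delta^2\mathrm{Re}^2/3$. Then (2) gives
$$\mathcal E(U_0)\le\delta\epsilon/\mathrm{Re}^2\le\delta/\mathrm{Re},$$
and (3) follows with $\widehat C=C\delta/\mathrm{Re}^2$. The low Mach number limit [1, Theorem 1.2] follows from (3), because $\tilde\rho-1$ and $\tilde T-1$ are $O(\epsilon^2)$ when $\chi=1$.

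### Previous proofs and what is new

The energy method for compressible flow with no-slip walls is due to Matsumura and Nishida [3]. Kagei [4] proved the stability of isentropic Couette flow at small Reynolds and Mach numbers.

The proof in [1] starts with a relative entropy inequality. It then runs the Matsumura–Nishida cycle of tangential, normal and Stokes estimates at each order of differentiation. This takes six $\epsilon$-weighted functionals and eleven lemmas, and the details at order three are omitted. The sequel [2] uses the same hierarchy for the infinite channel, and notes that its approach removes the mass condition. We do not consider those extensions. Li and Zuo [5] recently proved exponential $H^2$ stability of barotropic rotating Couette flow, also using normal derivative estimates. I know of no proof of the Chen–Ju theorem other than by the method of [1, 2].

The present proof makes three simplifications.

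1. **No weights and no relative entropy.** We dilate the channel to width $L=\mathrm{Re}/\epsilon$. The equations then contain neither $\epsilon$ nor $\mathrm{Re}$, and Couette flow is a small perturbation of rest. One product estimate handles all background and nonlinear terms.
2. **No cycle of normal and Stokes estimates.** Lemma 3 bounds all third derivatives of the effective viscous flux by a single tangential derivative of the vorticity, up to lower-order terms. The density then solves a damped transport equation with a controlled source.
3. **No induction on the order.** We estimate the lowest and highest orders and interpolate.

The proof also replaces the requirement $\mathcal E(U_0)=O(\epsilon)$ of [1] by a threshold independent of $\epsilon$, and it gives a decay rate.

Several ingredients are classical. The dilation is familiar from the whole-space low Mach number problem; see Danchin [6]. The use of the effective viscous flux follows Hoff [7]; see [8] for a recent use with no-slip walls. The tangential energy estimate and the multiplier $\nabla\varphi$ belong to the Matsumura–Nishida method. We use no result from [1, 2], only the standard linear theory recalled below. Local existence is proved in the appendix.

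## 2. Removing the Mach number

Put $L=\mathrm{Re}/\epsilon\ge1$. Take $Lx$, $Lt/\epsilon$ and $\epsilon u$ as the new position, time and velocity, and keep the old names. System (1) becomes the same system **with $\epsilon=\mu=1$, posed on $\Omega_L$**. We work in these variables from now on.

All constants $C$ depend only on $\gamma,k,m,\Lambda$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega_L)$, and $\|h\|_j^2=\sum_{i\le j}\|\nabla^ih\|^2$. On a time interval $[0,t_1]$ we put
$$[h]_j=\|h\|_{L^2(0,t_1;H^j)},\qquad [h]=[h]_0 .$$
Suprema are taken over this interval.

Let $W=(\rho-1,u,T-1)$, and let $\tilde W$ be its value for Couette flow. As a function of $x/L$, $\tilde W$ is $O(\epsilon)$ in $C^4$ when $\mathrm{Re}_0$ is small. Since $\epsilon=\mathrm{Re}/L$ and $|\Omega_L|=2\pi L^2$, there is a number $a=C\,\mathrm{Re}$ such that
$$
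|\nabla^j\tilde W|\le aL^{-1-j}\quad(0\le j\le4),\qquad \|\tilde W\|_4\le Ca,\qquad \|\nabla\tilde W\|_3\le Ca/L. \tag{4}
$$
Write $V=W-\tilde W=(\varphi,v,\theta)$ and $w=(v,\theta)$. Then $\int\varphi=0$, and $w=0$ on the walls. Set
$$
E=\|V\|_3=\mathrm{Re}\cdot\mathcal E(U),\qquad D=\|\nabla\varphi\|_2+\|\nabla w\|_3 .
$$
Dividing the last two equations by $\rho$ and subtracting the steady equations gives
$$
\varphi_t+u\cdot\nabla\varphi+\operatorname{div}v=f_0, \tag{5}
$$
$$
w_t-Aw+BV=f. \tag{6}
$$
Here
$$
Aw=(\mathcal Lv,\ k\Delta\theta),\qquad BV=(\nabla\varphi+\nabla\theta,\ (\gamma-1)\operatorname{div}v),
$$
$$
f_0=(1-\rho)\operatorname{div}v-v\cdot\nabla\tilde\rho,\qquad f=(f^v,f^\theta)=N(W)-N(\tilde W),
$$
and
$$
N(W)=\begin{pmatrix}-u\cdot\nabla u+(1-T/\rho)\nabla\rho+(\rho^{-1}-1)\mathcal Lu\\[2pt]
-u\cdot\nabla T+(\gamma-1)(1-T)\operatorname{div}u+(\rho^{-1}-1)k\Delta T+\rho^{-1}Q(\nabla u)\end{pmatrix}.
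$$

## 3. Tools

### Standard linear facts

The following hold with constants independent of $L\ge1$ and $t_1$.

**(S1) Sobolev inequalities.** We have $H^1\subset L^4$, $H^2\subset L^\infty$, and $\|gh\|_j\le C\|g\|_{\max(j,2)}\|h\|_j$ for $j\le3$. If $b$ is smooth near $0$ and $b(0)=0$, then $h\mapsto b(h)$ is Lipschitz on a small ball of $H^2$. For $s>0$ and $1\le j\le3$,
$$
\|h\|_{j-1}\le s\|h\|_j+C_s\|h\|,\qquad \|h\|_1^2\le C\|h\|\,\|h\|_2 .
$$
If $h\in L^2_tH^2$ and $h_t\in L^2_tL^2$, then $h\in C_tH^1$ and
$$\sup\|h\|_1\le C\big(\|h(0)\|_1+[h]_2+[h_t]\big).$$
The constants are uniform because higher-order reflection across the walls, cut off at unit distance, is a uniformly bounded extension operator.

**(S2) Poincaré and Ladyzhenskaya inequalities.** If $h$ has mean zero or vanishes on the walls, then
$$\|h\|\le CL\|\nabla h\|,\qquad \|h\|_{L^4}^2\le C\|h\|\,\|\nabla h\|.$$
Both follow by dilation from $\Omega_1$. In particular, $E\le CLD$.

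**(S3) Dirichlet regularity for the Laplace and Lamé operators.** If $z\in H^1_0$, then $\|\nabla^2z\|_j\le C\|Az\|_j$ for $j=0,2$. This also follows by dilation, since the lower-order terms acquire negative powers of $L$.

**(S4) The parabolic problem.** For $z(0)\in H_0^1$ and $F\in L^2_tL^2$, the Dirichlet problem for $z_t-Az=F$ has a unique solution, and
$$\sup\|\nabla z\|+[z_t]+[\nabla^2z]\le C\big(\|\nabla z(0)\|+[F]\big).$$
The estimate comes from testing with $z_t$ and using (S3).

**(S5) Transport.** Let $u$ be uniformly Lipschitz in $x$ and tangent to the walls. If $h\in C_tL^2$ and $h_t+u\cdot\nabla h=F\in L^2_tL^2$, then
$$\tfrac12\tfrac{d}{dt}\|h\|^2=\langle F+\tfrac12h\operatorname{div}u,\ h\rangle .$$
At this regularity, Friedrichs' commutator lemma [9, Lemma II.1] gives the equation for $h^2$ in the interior. A cut-off near the walls leaves no boundary term, because $u_2$ is bounded by a constant times the distance to the walls.

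### The error terms

**Lemma 2.** *Let $\int\varphi=0$ and $w=0$ on the walls. If $a+E\le\eta$ and $\eta$ is sufficiently small, then*
$$
\|f_0\|_3+\|f\|_2+\|u\cdot\nabla\varphi\|_2\le C\eta D,\qquad \|f\|_1\le CE, \tag{7}
$$
$$
\int\Big((|f_0|+|f|)\,|V|+|\operatorname{div}v|\,\varphi^2\Big)\le C\eta D^2. \tag{8}
$$
*If also $\|V^*\|_3\le\eta$, then*
$$
\|f(V)-f(V^*)\|\le C\eta\big(\|\varphi-\varphi^*\|_1+\|w-w^*\|_2\big). \tag{9}
$$

*Proof.* Each component of $N(W)$ is a sum of terms $b\,\partial W$. Here $b=b(W,\nabla u)$ is smooth and vanishes at the origin, and $\partial W$ is a first derivative of $W$ or a second derivative of $(u,T)$. The corresponding term of $f$ is
$$b\,\partial V+(b-\tilde b)\,\partial\tilde W,\qquad \tilde b=b(\tilde W,\nabla\tilde u).$$
By (S1), (S2) and (4),
$$
\|b\|_2\le C\eta,\qquad \|\partial V\|_2\le CD,\qquad \|b-\tilde b\|_2\le CE\le CLD,\qquad \|\partial\tilde W\|_2\le Ca/L .
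$$
The factors $L$ and $1/L$ cancel, so $\|f\|_2\le C\eta D$. Using $\|\partial V\|_1\le CE$ instead gives $\|f\|_1\le CE$. Likewise $\|f_0\|_3\le C\eta D+CEa/L$ and $\|u\cdot\nabla\varphi\|_2\le C\eta D$. This proves (7).

The same decomposition gives the pointwise bound
$$
|f_0|+|f|\le C\big(aL^{-1}+|V|+|\nabla V|\big)\big(|\nabla V|+|\nabla^2V|\big)+CaL^{-2}|V| .
$$
So the integral in (8) is at most
$$
C\big(aL^{-1}\|V\|+\|V\|_{L^4}^2+\|V\|_{L^\infty}\|\nabla V\|\big)D+CaL^{-2}\|V\|^2,
$$
which is at most $C\eta D^2$ by (S2).

For (9), write the difference as $b\,\partial(V-V^*)+(b-b^*)\,\partial W^*$. Estimate the first product in $L^\infty\times L^2$ and the second in $L^4\times L^4$. ∎

### The Cauchy–Riemann inequality

Write $\nabla^\perp=(-\partial_2,\partial_1)$. The next lemma requires no boundary condition.

**Lemma 3.** *If $G,\omega\in H^3(\Omega_L)$ and $\nabla G+\nabla^\perp\omega=g$, then*
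$$\|\nabla^3G\|\le C\big(\|\nabla^2g\|+\|\partial_1^3\omega\|\big).$$

*Proof.* Every $h\in H^2(\Omega_L)$ satisfies
$$\|\partial_1\partial_2h\|\le C\big(\|\partial_1^2h\|+\|\partial_2^2h\|\big). \tag{10}$$
Indeed, by dilation we may take $L=1$ and write $h=\sum_n h_n(x_2)e^{inx_1}$. The inequality $\|h_n'\|^2\le C(\|h_n\|\|h_n''\|+\|h_n\|^2)$ in $L^2(0,1)$ gives $n^2\|h_n'\|^2\le C(n^4\|h_n\|^2+\|h_n''\|^2)$. Summing over $n\in\mathbb Z$ proves (10).

Since $\partial_2G=g_2-\partial_1\omega$ and $\Delta G=\operatorname{div}g$, the derivatives
$$
\partial_1^2\partial_2G=\partial_1^2g_2-\partial_1^3\omega,\qquad \partial_2^3G=\partial_2\operatorname{div}g-\partial_1^2\partial_2G
$$
satisfy the claimed bound. By (10) with $h=\partial_2G$, so does $\partial_1\partial_2^2G$. The remaining derivative is $\partial_1^3G=\partial_1\operatorname{div}g-\partial_1\partial_2^2G$. ∎

## 4. The a priori estimate

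**Proposition 4.** *There are $\eta_0>0$ and $C_1\ge1$, independent of $L$ and $t_1$, such that every strong solution on $[0,t_1]$ with admissible data and $\eta:=a+\sup E\le\eta_0$ satisfies*
$$
X:=\sup E+\Big(\int_0^{t_1}D^2\,dt\Big)^{1/2}\le C_1E(0).
$$

*Proof.* Take $\eta_0\le1$ and put $R=E(0)+\sqrt\eta\,X$, so that $R\le2X$. It suffices to prove $X\le CR$, since the term $C\sqrt\eta\,X$ can then be absorbed.

The equations and (7) give the first two bounds below. The third follows by applying (9) to difference quotients in time:
$$
\|w_t\|_1\le CE,\qquad \|V_t\|_2\le CD,\qquad \|f_t\|\le C\eta D. \tag{11}
$$
In particular, $[f]_2+[f_t]\le CR$.

**Step 1: energy.** For $|\alpha|=0$ or $3$ we claim that
$$
\tfrac12\tfrac d{dt}\|\partial^\alpha\varphi\|^2+\langle\partial^\alpha\operatorname{div}v,\partial^\alpha\varphi\rangle=O(\eta D^2). \tag{12}
$$
By (5) and (S5), the left side equals
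$$
\big\langle\partial^\alpha f_0-r_\alpha+\tfrac12(\operatorname{div}v)\,\partial^\alpha\varphi,\ \partial^\alpha\varphi\big\rangle,
\qquad r_\alpha=\partial^\alpha(u\cdot\nabla\varphi)-u\cdot\nabla\partial^\alpha\varphi .
$$
For $\alpha=0$, use (8). For $|\alpha|=3$, use (7), $\|\operatorname{div}v\|_{L^\infty}\le C\eta$, and the Leibniz bound $\|r_\alpha\|\le C\|\nabla u\|_2\|\nabla\varphi\|_2\le C\eta D$.

Now let $\partial^\alpha$ be the identity or $\partial_1^3$. Then $\partial^\alpha w\in L^2_tH_0^1$ and $\partial^\alpha w_t\in L^2_tH^{-1}$. Apply $\partial^\alpha$ to (6), test with $\partial^\alpha(v,\theta/(\gamma-1))$, and add (12). The terms from $B$ and the divergence term in (12) cancel after integration by parts.

The term containing $f$ is $O(\eta D^2)$. For $\alpha=0$ this is (8). For $\partial_1^3$, move one $\partial_1$ onto $w$ and use (7). Integrating in time gives
$$
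\sup\|V\|+[\nabla w]+[\nabla\partial_1^3w]\le CR. \tag{13}
$$

**Step 2: the density gradient.** Test the velocity equation with $\nabla\varphi$ and integrate the term $v_t$ by parts in $t$ and $x$:
$$
[\nabla\varphi]^2=-\langle v,\nabla\varphi\rangle\Big|_0^{t_1}-\int_0^{t_1}\langle\operatorname{div}v,\varphi_t\rangle\,dt+\int_0^{t_1}\langle\mathcal Lv-\nabla\theta+f^v,\nabla\varphi\rangle\,dt .
$$
The first two terms are at most $CRX$, by (11) and (13). The last is at most $\frac12[\nabla\varphi]^2+C[\nabla w]_1^2+CR^2$. Moreover, $[\nabla w]_1^2\le C[\nabla w][\nabla w]_2\le CRX$. Hence
$$
[\nabla V]^2\le CRX. \tag{14}
$$

**Step 3: the highest order.** Put
$$Z=R+[\nabla\varphi]_1+[\nabla w]_2 .$$
Its last two terms have one derivative fewer than $D$. We show that $X\le CZ$.

Equations (5) and (6), with (7), give $[V_t]_1\le CZ$. The function $z=w_t$ vanishes on the walls and solves $z_t-Az=f_t-BV_t$. By (S4) and (11),
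$$
[w_t]_2\le CZ. \tag{15}
$$

Let $\nu=2+m$, and define the effective viscous flux and the vorticity by
$$G=\nu\operatorname{div}v-\varphi,\qquad \omega=\partial_1v_2-\partial_2v_1 .$$
Since $\mathcal Lv=\nu\nabla\operatorname{div}v+\nabla^\perp\omega$, the velocity equation reads
$$\nabla G+\nabla^\perp\omega=v_t+\nabla\theta-f^v .$$
By (15), the right side has $[\,\cdot\,]_2$ norm at most $CZ$. By (13), $[\partial_1^3\omega]\le CR$. Lemma 3 therefore gives $[\nabla^3G]\le CZ$.

Substitute $\operatorname{div}v=(\varphi+G)/\nu$ in (12), for all $|\alpha|=3$. Young's inequality gives
$$
\tfrac d{dt}\|\nabla^3\varphi\|^2+\nu^{-1}\|\nabla^3\varphi\|^2\le\nu^{-1}\|\nabla^3G\|^2+C\eta D^2 ,
$$
and so
$$
\sup\|\nabla^3\varphi\|+[\nabla^3\varphi]\le CZ. \tag{16}
$$

Now $Aw=w_t+BV-f$ satisfies $[Aw]_2\le CZ$, so $[\nabla^2w]_2\le CZ$ by (S3). The last inequality of (S1) with $h=\nabla^2w$, together with (15), gives $\sup\|\nabla^3w\|\le CZ$. Since $E\le C(\|V\|+\|\nabla^3V\|)$, these bounds with (13) and (16) prove $X\le CZ$.

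**Step 4: interpolation.** By (S1), (14) and $R\le2X$, for every $s>0$,
$$
X\le CZ\le CsX+C_s\big(R+[\nabla V]\big)\le CsX+C_s\sqrt{RX}.
$$
Choosing $s$ small gives $X\le CR$. ∎

## 5. Proof of Theorem 1

We use the following form of the classical local existence theorem. It is proved in the appendix.

**Lemma 5.** *There are $\eta_1,\tau>0$ and $M\ge1$, independent of $L$, such that admissible data with $a+E(0)\le\eta_1$ have a strong solution on $[0,\tau]$ with $\sup E\le ME(0)$. Any two strong solutions with these data agree near $t=0$.*

Recall that $a=C\,\mathrm{Re}$ and $E(0)\le\delta$. Choose $\mathrm{Re}_0$ and $\delta$ so that
$$a+MC_1\delta\le\min(\eta_0,\eta_1).$$
Suppose that the solution exists on $[0,n\tau]$ with $E\le C_1E(0)$, which is trivially true for $n=0$. Lemma 5 extends it to $[0,(n+1)\tau]$ with $E\le MC_1E(0)$. Proposition 4 then restores the bound $E\le C_1E(0)$. Hence the solution is global. It is unique by the last assertion of Lemma 5, applied at each time.

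Proposition 4 gives $D\in L^2(0,\infty)$, so $w\in L^2(0,\infty;H^4)$ by (S2).

Finally, Proposition 4 applies from any initial time. Since $E\le CLD$, for $t>s$ we obtain
$$
(t-s)E(t)^2\le C_1^2\int_s^tE^2\le CL^2\int_s^tD^2\le CL^2E(s)^2 .
$$
Thus $E(s+C_2L^2)\le\frac12E(s)$ for a fixed $C_2$ and all $s\ge0$. It follows that $E(t)\le Ce^{-ct/L^2}E(0)$. In the original variables, $t/L^2$ becomes $t/\mathrm{Re}$, and $E=\mathrm{Re}\cdot\mathcal E(U)$. This proves Theorem 1. ∎

## Appendix. Proof of Lemma 5

This is the usual contraction argument; compare [3]. Let $\tau\le1$, $E_0=E(0)$ and $F_0=f(V_0)-BV_0$. By (7), $\|F_0\|_1\le CE_0$. By admissibility, $Aw_0+F_0\in H_0^1$. On $[0,\tau]$ put
$$\|w\|_*=\operatorname*{ess\,sup}\big(\|w\|_3+\|w_t\|_1\big)+[w]_4+[w_t]_2 .$$

*The linear problem.* If $F(0)=F_0$, the solution of the Dirichlet problem $w_t-Aw=F$, $w(0)=w_0$, satisfies
$$
\|w\|_*\le C\big(E_0+[F]_2+[F_t]\big). \tag{17}
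$$
To see this, solve $z_t-Az=F_t$ with $z(0)=Aw_0+F_0$ by (S4), and set $w=w_0+\int_0^tz$. Then apply (S3) to $Aw=z-F$, and the last inequality of (S1) to $\nabla^2w$.

Put $r=ME_0$. Let $\mathcal K$ be the set of $w$ that vanish on the walls and satisfy $w(0)=w_0$ and $\|w\|_*\le r$. By weak compactness, $\mathcal K$ is complete for the metric
$$d(w,w^*)=\sup\|w-w^*\|_1+[w-w^*]_2 .$$
It is nonempty for large $M$. Indeed, in (17) we may take for $F$ the heat flow of an extension of $F_0$, for which $[F]_2+[F_t]\le CE_0$.

*The map.* Assume that $a+r$ is small. Given $\bar w=(\bar v,\bar\theta)\in\mathcal K$, solve the linear continuity equation with velocity $u=\tilde u+\bar v$ and initial density $\rho_0$ by characteristics. Then $\varphi=\rho-\tilde\rho$ lies in $C_tH^3$ and has mean zero. By (S5) and Leibniz' rule,
$$
\tfrac d{dt}\|\varphi\|_3\le C\big(a+\|\bar v\|_4\big)\|\varphi\|_3+C\|\bar v\|_4 .
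$$
Gronwall's lemma and the equation give $\sup(\|\varphi\|_3+\|\varphi_t\|_2)\le Cr$.

Set $\bar V=(\varphi,\bar w)$, and let $\Phi(\bar w)$ solve the linear problem with $F=f(\bar V)-B\bar V$. Lemma 2 gives $[f]_2+[f_t]\le C(a+r)r$, while $[B\bar V]_2+[B\bar V_t]\le C\sqrt\tau\,r$. Hence
$$\|\Phi(\bar w)\|_*\le CE_0+C(a+r+\sqrt\tau)\,r .$$

*Contraction.* For two inputs $\bar w,\bar w^*$, the difference $h=\varphi-\varphi^*$ solves
$$h_t+\operatorname{div}(hu)=-\operatorname{div}\big(\rho^*(\bar v-\bar v^*)\big),\qquad h(0)=0 .$$
Its $H^1$ energy estimate gives $\sup\|h\|_1\le C\sqrt\tau\,[\bar v-\bar v^*]_2$. By (9) and (S4),
$$
d\big(\Phi(\bar w),\Phi(\bar w^*)\big)\le C(a+r+\sqrt\tau)\,d(\bar w,\bar w^*).
$$
Fix $M$ large, and then take $\tau$ and $\eta_1$ small. Then $\Phi$ is a contraction of $\mathcal K$. Its fixed point is a strong solution with $\sup E\le CME_0$, and we rename $CM$ as $M$.

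The difference estimate uses only the smallness of $a$, $\tau$ and the $H^3$ norms. By continuity in $H^3$, it applies on a short interval to any two strong solutions with the given data. They therefore coincide there. ∎
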